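\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\fuk}{\mathcal{F}uk}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\tV}{\widetilde{V}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Cone decompositions from obstructed cobordisms]{Cone decompositions from obstructed Lagrangian cobordisms}
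\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Surgery turns any immersed Lagrangian cobordism with embedded ends into an embedded one. The mere existence of a cobordism therefore says little about the symplectic topology of its ends. Biran and Cornea proved that this changes when the cobordism is monotone: the Floer complex of one end is then an iterated cone of the Floer complexes of the others \cite[Theorem 2.2.1]{BC1}, and the decomposition lifts to the Fukaya category \cite{BC2}. The later extensions known to us all concern \emph{unobstructed} cobordisms, whose holomorphic disks are absent \cite{BCS,SS} or cancel in a suitable sense \cite{BC3,Hi,RF}.

We show that the hypothesis on the disks can be exchanged for a hypothesis on the underlying smooth manifold, namely the vanishing of some homology groups of a covering space. The condition holds for monotone cobordisms and for many others. For instance, every aspherical spin cobordism with weakly exact ends induces a cone decomposition, whatever the areas and Maslov indices of its disks. If the ends are surfaces, this covers all irreducible orientable cobordisms.

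The price is that the ends carry local systems of infinite rank. We give an example in which the theorem applies although the cobordism is obstructed for every local system of finite rank. For cobordisms with two ends the same method proves that, under similar topological assumptions, weak exactness passes automatically from the ends to the cobordism.

\section{Main results}\label{s:main}

We fix the notation, state the theorems, and then discuss their limits and their sources.

\subsection{Setting}

Throughout, $(M^{2n},\omega)$ is a closed symplectic manifold and $J$ is a tame almost complex structure on it. Lagrangians in $M$ are closed, connected and spin; spin includes oriented. We write $\La_+\subset\La_0\subset\La$ for the maximal ideal, the Novikov ring and the Novikov field over $\R$, in the variable $T$. A Lagrangian \emph{bounds no disks} if it bounds no non-constant stable $J$-holomorphic disk. This holds if it is weakly exact, that is, if $\omega$ vanishes on $\pi_2(M,L)$.

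\subsubsection{Cobordisms}
A \emph{cobordism with ends} $L_0,\dots,L_k$, where $k\ge0$, is a connected, properly embedded, spin Lagrangian $V\subset\C\times M$ which agrees outside a compact set with $\coprod_i\ell_i\times L_i$. Here the $\ell_i$ are disjoint horizontal rays. We also regard $V$ as a compact manifold with boundary $\coprod L_i$. The ends receive the induced spin structures. They are numbered in cyclic order, starting from any one of them. The direction of the numbering depends on the convention for Floer strips and is fixed in \S\ref{sb:double}.

We fix a finite family $\mathcal L$ of Lagrangians in $M$ which contains the ends and whose members intersect cleanly. For the ends, this can be arranged by attaching Hamiltonian suspensions to $V$.

\subsubsection{Branes}
Let $L\in\mathcal L$ carry a local system $E$ of real vector spaces, of finite or countable rank. Then $\Omega(L;\End E)\hot\La_0$ is a curved $A_\infty$-algebra; see \S\ref{s:review}. A \emph{brane of potential} $w\in\La_+$ is a triple $\bL=(L,E,c)$ where $c\in\Omega^{odd}(L;\End E)\hot\La_+$ is a weak bounding cochain:
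$$\mm_0^c:=\sum_{r\ge0}\mm_r(c,\dots,c)=w\cdot1.$$
If $L$ bounds no disks, then $(L,E,0)$ is a brane of potential $0$. The branes of potential $w$ form a $\Z_2$-graded $A_\infty$-category $\fuk_w$ over $\La$. We denote the Yoneda module $CF(\bL,-)$ by $\mathcal Y(\bL)$.

\begin{dfn}
The branes $\bL_0,\dots,\bL_k$ \emph{admit a cone decomposition} if there is an acyclic $A_\infty$-module over $\fuk_w$ with a filtration $F_0\supset\dots\supset F_{k+1}=0$, where $F_0$ is the whole module, such that $F_i/F_{i+1}\cong\mathcal Y(\bL_i)$ up to shift.
\end{dfn}

In that case $\bL_0$ is an iterated cone of $\bL_1,\dots,\bL_k$ in the derived category. In particular, for every brane $\bN$ the complex $CF(\bN,\bL_0)$ is an iterated cone of the complexes $CF(\bN,\bL_i)$, as in \cite[Theorem 2.2.1]{BC1}.

\subsubsection{Obstruction degrees and coverings}
Fix a subgroup $\Gamma\subset\R\times2\Z$ which contains $(\omega(\beta),\mu(\beta))$ for all $\beta\in\pi_2(\C\times M,V)$, where $\mu$ is the Maslov index. Put
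$$I(\Gamma)=\{2-\mu\ :\ (\lambda,\mu)\in\Gamma,\ \lambda>0\}.$$
A brane is \emph{$\Gamma$-homogeneous} if $c$ is a sum of terms $T^\lambda\alpha$ with $(\lambda,1-\deg\alpha)\in\Gamma$. One may always take $\Gamma=\R\times2\Z$. Then $I(\Gamma)=2\Z$ and every brane is homogeneous.

Finally, fix a connected regular covering $\hV\to V$. Let $E$ be the local system whose fibre at $v$ has as a basis the points of $\hV$ above $v$. The universal covering is denoted by $\tV$.

\subsection{The theorems}

\subsubsection{Cone decompositions}

\begin{thm}\label{t:rel}
Assume that $H_j(\hV,\partial\hV;\Q)=0$ for all $j\in I(\Gamma)$. Then any $\Gamma$-homogeneous branes $\bL_i=(L_i,E|_{L_i},c_i)$, $0\le i\le k$, of the same potential admit a cone decomposition.
\end{thm}

The assumption holds in each of the following cases.
\begin{itemize}
\item[a.] $V$ is monotone. Take $\Gamma$ minimal, so that $I(\Gamma)$ contains no positive integer. With $\hV=V$ and $c_i=0$ we recover the decomposition of \cite{BC1,BC2} in characteristic zero.
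\item[b.] The Maslov index vanishes on $\pi_2(\C\times M,V)$, and $H_2(\tV,\partial\tV;\Q)=0$. Take $\Gamma=\R\times\{0\}$. The second condition holds if $\pi_2(V)\otimes\Q=0$ and each $\pi_1(L_i)\to\pi_1(V)$ is injective.
\item[c.] $V$ and its ends are aspherical, and each $\pi_1(L_i)\to\pi_1(V)$ is injective. Then $H_j(\tV,\partial\tV)=0$ for $j\neq1$, and we take $\Gamma=\R\times2\Z$.
\end{itemize}

When the ends bound no disks and the $c_i$ are not prescribed, absolute homology is enough.

\begin{thm}\label{t:abs}
Assume that the ends bound no disks and that $H_j(\hV;\Q)=0$ for all positive $j\in I(\Gamma)$. Then there are branes $\bL_i=(L_i,E|_{L_i},c_i)$ of potential $0$ which admit a cone decomposition.
\end{thm}

This applies to every aspherical $V$, and so to every irreducible $V$ when $n=2$. It also applies when the Maslov index vanishes and $\pi_2(V)\otimes\Q=0$. The next statements involve no local systems of infinite rank.

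\begin{cor}\label{c:finite}
\begin{itemize}
\item[i.] Let $V$ be as in Theorem~\ref{t:rel}, and let the covering be trivial over each end, as it is for simply connected ends. Let $\bL'_i$ be $\Gamma$-homogeneous branes on the $L_i$, of the same potential, with trivial local systems of rank one. Then $\bL'_0$ is a direct summand of an iterated cone of $(\bL'_1)^{\oplus r_1},\dots,(\bL'_k)^{\oplus r_k}$, in this order, for some finite $r_i$.
\item[ii.] Let $V$ be as in Theorem~\ref{t:rel} or~\ref{t:abs}, with ends that bound no disks. Then every end intersects some other end in $M$. In particular $k\ge1$.
\end{itemize}
\end{cor}

\subsubsection{Cobordisms with two ends}

\begin{thm}\label{t:elem}
Let $V$ have exactly two ends, which bound no disks, and let $V$ satisfy b.\ or c.\ above. Then both maps $\pi_1(L_i)\to\pi_1(V)$ are surjective. Consequently, if $L_0$ is weakly exact then so is $V$.
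\end{thm}

For weakly exact ends, the original theory with trivial $\Z_2$-coefficients therefore applies to such a cobordism. When $n=2$, case c.\ and \cite[Theorem 10.2]{He} show that an irreducible orientable cobordism with incompressible boundary between two weakly exact surfaces is diffeomorphic to a product. Surjectivity on $\pi_1$ was proved by Barraud and Su\'arez \cite{BS} under the assumption that $V$ itself is weakly exact, or monotone with large minimal Maslov number; see also \cite{Su}.

\subsubsection{An obstructed cobordism}

\begin{thm}\label{t:ex}
There is a cobordism $V$ with three ends, with $\dim M=12$, such that:
\begin{itemize}
\item[i.] $H_j(\tV,\partial\tV)=0$ for all even $j$.
\item[ii.] Every local system on an end defines a brane of potential $0$ with $c=0$.
\item[iii.] No non-zero local system of finite rank on $V$ admits a weak bounding cochain.
\end{itemize}
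\end{thm}

\subsection{Comments on scope and on earlier work}

Some topological assumption is necessary. In \S\ref{sb:reducible} we show that Theorem~\ref{t:abs} fails for reducible orientable $3$-manifolds. That example contains non-separating spheres, and we do not know what happens if all spheres separate. We work over $\R$ with spin structures, so we say nothing about the non-orientable cobordisms allowed in \cite{BC1}. Nor do we study how the decomposition depends on auxiliary choices.

The analytic input is Fukaya's correspondence tri-module \cite{Fu2}. Solving the Maurer--Cartan equation by induction on energy is the obstruction theory of \cite{FOOO1}, and our way of recognizing Yoneda modules is Fukaya's method of cyclic elements \cite[\S\S6--7]{Fu2}. Local systems of infinite rank were used in Floer theory by Damian \cite{Da} and Abouzaid \cite{Ab}, and non-commutative bounding cochains by Cho, Hong and Lau \cite{CHL}. The relation between cone decompositions and matrix factorizations, which is behind \S\ref{sb:cone}, appears algebraically in \cite{DK}.

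For closed Lagrangians in $\C^n$, asphericity was exploited by Fukaya \cite{Fu1} and Irie \cite{Ir}. The condition $\pi_2=0$ was exploited by Li \cite{Li}, through a deformation of chains on the based loop space. The use of a central element in \S\ref{s:elem} follows the idea of \cite{Fu1,Da}.

\section{A review of the Floer theory used}\label{s:review}

\subsection{The correspondence tri-module}

Let $\Sigma$ be a closed Riemann surface with an area form and let $\gamma\subset\Sigma$ be an embedded circle. Let $W\subset\Sigma\times M$ be a closed spin Lagrangian which meets $\gamma\times M$ transversely along $\coprod\{q_i\}\times L_i$, with $L_i\in\mathcal L$. We use the product almost complex structure on $\Sigma\times M$.

A \emph{quilted strip} is a pair of holomorphic strips, one in $\overline\Sigma$ and one in $M$, matched along a seam that maps to $W$. Their other boundaries lie on $\gamma$ and on members of $\mathcal L$, respectively. Bubbles are always allowed.

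\begin{thm}[{\cite[\S3 and Theorem 5.25]{Fu2}}]\label{t:fukaya}
Holomorphic polygons define gapped, unital, curved $A_\infty$-structures $\mm$ on $\Omega(\gamma)\hot\La_0$, on $\Omega(W)\hot\La_0$, and on the spaces $\Omega(K\cap K')\hot\La_0$ for $K,K'\in\mathcal L$. Quilted strips define a unital tri-module structure $\nn$ on
$$C(K)=\bigoplus_iC_i(K),\qquad C_i(K)=\Omega(L_i\cap K)\hot\La_0 .$$
The first two structures act on the left and the third acts on the right.
\end{thm}

Gapped means that the exponents of $T$ lie in a discrete submonoid of $[0,\infty)$. Forms on intersections are twisted by orientation lines, which we suppress. We need the following features of the construction; see \cite[\S\S3, 5--7]{Fu2} and \cite[Chapters 21--22]{FOOO2}.

\begin{itemize}
\item[(P1)] For bounded energy and number of inputs, an operation is given by pulling forms back to a compact moduli space and pushing them forward, using a CF-perturbation. The relations follow from the Stokes and composition formulas, and unitality follows from compatibility with forgetful maps. The bounds are then removed by means of pseudo-isotopies, with the almost complex structures fixed. Thus every coefficient of every operation is a finite sum of composites of pull-push operators and their one-parameter versions, integrated over the parameters. The perturbations can be taken so small that each pull-push operator reads and produces forms only in given neighborhoods of the images of its evaluation maps.
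\item[(P2)] Suppose that a configuration is a disk of class $\beta$ on a single Lagrangian. Then it is weighted by $T^{\omega(\beta)}$, and its operation has degree $\mu(\beta)$ less than that of a constant configuration. The same holds for a quilted strip contributing to $C_i(L_i)$ that is constant in $\Sigma$, and is thus a disk on $L_i$.
\item[(P3)] Modulo $\La_+$ and up to sign, the algebra of a single Lagrangian is its de Rham algebra, and the differential of $C$ is the de Rham differential. The function $1$ is an element of $C_i(L_i)$. Modulo $\La_+$ we have $\nn(x;1)=\pm x|_{L_i}$ for $x\in\Omega(W)$, and $\nn(1;y)=\pm y$ for $y\in\Omega(L_i\cap K)$.
\item[(P4)] A transversely cut out moduli space, in a class which cannot break into non-constant disks, contributes its ordinary signed count.
\end{itemize}

Insert in all possible ways an odd element $b$ on $W$ and an odd element $c$ on $K$, both with coefficients in $\La_+$. We keep the letter $\nn$ for the resulting operations. The simplest tri-module relation reads
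\begin{equation}\label{eq:square}
\nn(\nn(x))=\pm\nn(\mm_0^\gamma;x)\pm\nn(\mm_0^b;x)\pm\nn(x;\mm_0^c),
\end{equation}
where $\mm_0^\gamma$ is the curvature of $\gamma$. If $\mm_0^b$ and $\mm_0^c$ both equal $w\cdot1$, the last two terms cancel by unitality. They also drop out of the relations with further inputs.

\subsection{Local systems}

A form with values in a local system $F$ is, locally, a \emph{finite} sum of scalar forms tensored with flat sections. These forms give a fine resolution of $F$, so they compute $H^*(-;F)$ whatever the rank of $F$.

\begin{lem}\label{l:twist}
Theorem~\ref{t:fukaya} and (P1)--(P4) remain valid if $W$ and the members of $\mathcal L$ carry local systems of any rank, and the forms take values in the corresponding bundles of homomorphisms. In (P4) each disk is weighted by its holonomy.
\end{lem}

\begin{proof}
We keep the same Kuranishi structures and perturbations. Given a polygon, follow its boundary from the output through the inputs $z_1,\dots,z_r$ and back to the output. For a quilted strip, go along the seam and return along the boundary in $M$; inputs on $\gamma$ are scalar and are not listed. Parallel transport along the $r+1$ arcs gives isomorphisms $P_0,\dots,P_r$ between the pulled back local systems. They are flat, since the homotopy classes of the arcs vary continuously. They are also defined on the Kuranishi charts, whose points are maps with the same boundary conditions.

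For inputs $\alpha_i\otimes\varphi_i$, multiply the scalar integrand by
$$P_r\varphi_rP_{r-1}\cdots P_1\varphi_1P_0 .$$
Cover the compact moduli space by finitely many charts on which all bundles are trivial and the $P_i$ are constant. A partition of unity writes the new operation as a finite sum of scalar push-forwards, each tensored with a constant homomorphism. So the output is a form of the allowed type. The Stokes and composition formulas are local, so they still hold.

On a boundary stratum, the boundary path is obtained by inserting the path of one component into that of the other. The coefficient is therefore the one of the composite operation. It is also unchanged if we forget an input with $\varphi_i=\mathrm{id}$. Hence the relations and unitality hold for bounded energy, and likewise for the one-parameter moduli spaces. The passage to the limit uses only these identities and universal formulas.
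\end{proof}

The reason for using coverings is the following form of Shapiro's lemma.

\begin{lem}\label{l:shapiro}
Let $(X,Y)$ be a finite CW pair and let $\widehat X\to X$ be a regular covering with group $G$. Let $\widehat Y$ be the preimage of $Y$, and let $E$ be the associated local system with fibre $\R[G]$. Then
$$H^j(X,Y;\End E)\cong\Hom_\R\bigl(H_j(\widehat X,\widehat Y;\R),\R[G]\bigr).$$
\end{lem}

\begin{proof}
Let $C_*$ be the real cellular chain complex of $(\widehat X,\widehat Y)$. The left side is computed by $\Hom_G(C_*,\End_\R\R[G])$, where $G$ acts by conjugation. Send $\phi$ to $\psi$, where $\psi(\sigma)=\phi(\sigma)(1)$. This is an isomorphism of complexes onto $\Hom_\R(C_*,\R[G])$, with inverse given by $\phi(\sigma)(g)=g\,\psi(g^{-1}\sigma)$.
\end{proof}

\section{The double of a cobordism and the proofs of Theorems~\ref{t:rel} and~\ref{t:abs}}\label{s:proof}

We close up $V$ by doubling, and test the double against a circle that surrounds one copy of $V$. The disk bounded by this circle will make the resulting module acyclic.

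\subsection{The double and the labels of holomorphic curves}\label{sb:double}

Choose a large closed round disk $B\subset\C$ outside which $V$ is cylindrical, and a larger concentric disk $D_0$. Choose a point $z_i\in\ell_i\setminus D_0$ for each $i$. Let $\Theta_0$ be the union of $B$ and the segments of the $\ell_i$ from $B$ to the $z_i$.

Let $p:\Sigma\to\C P^1$ be the double covering branched at the $z_i$, and also at $\infty$ if $k$ is even. Give $\Sigma$ an area form which is the pull-back of the standard one over $D_0$. The set $\Theta=p^{-1}(\Theta_0)$ consists of two lifts of $B$ joined by $k+1$ smooth arcs. Put
$$W=\{(z,m)\in\Theta\times M\ :\ (p(z),m)\in V\}.$$
This is a closed spin Lagrangian, diffeomorphic to the double of $V$. The map $p$ induces a folding map $W\to V$.

Let $D$ be one of the two lifts of $D_0$, let $\mathfrak a$ be its area, and let $\gamma=\partial D$. Then $\gamma$ meets the $i$-th arc of $\Theta$ in one point $q_i$. The hypersurface $S=\coprod\{q_i\}\times L_i$ cuts $W$ into two copies of $V$.

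Call the components of $\Sigma\setminus(\gamma\cup\Theta)$ \emph{regions}. A region is \emph{inner} if it lies in $D$, and \emph{outer} otherwise. For $s\in\Z/(k+1)$, let $\gamma_s$ be the arc of $\gamma$ from $q_s$ to the next point $q_{s+1}$. Let $R_s$ and $O_s$ be the inner and outer regions adjacent to $\gamma_s$.

For a holomorphic configuration $u$ and a region $R$, let $\nu_R(u)\ge0$ be the multiplicity with which the $\Sigma$-components of $u$ cover $R$. We call $\nu(u)=(\nu_R(u))_R$ the \emph{label} of $u$. Polygons in $M$ have label zero. The label is locally constant, additive under breaking, and unchanged by forgetful maps. So, as in Lemma~\ref{l:twist}, we may introduce one variable for each region and weight $u$ by the monomial with exponents $\nu(u)$. The coefficient of each power of $T$ is then a polynomial in these variables, and all relations hold identically in them. Denote the variable of $R_s$ by $x_s$.

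\begin{lem}\label{l:labels}
\begin{itemize}
\item[i.] A disk on $W$ whose outer labels vanish has label zero. It lies over one lift of $B$ or over a single point of $\Theta$.
\item[ii.] A quilted strip whose outer labels vanish lies over $D$. If its label is zero, it is constant in $\Sigma$.
\item[iii.] For one of the two directions of numbering the ends, the following holds. An operation with label $\nu$ can map $C_i$ to $C_{i'}$ only if
\begin{equation}\label{eq:chain}
\partial\Bigl(\sum_s(\nu_{R_s}-\nu_{O_s})\gamma_s\Bigr)=q_{i'}-q_i .
\end{equation}
\item[iv.] Modulo the outer variables and $x_k^2$, we have $\mm_0^\gamma=\pm T^{\mathfrak a}x_0\cdots x_k\cdot1$.
\end{itemize}
\end{lem}

From now on the ends are numbered as in iii.

\begin{proof}
i. The multiplicity of a disk on $W$ is constant on each component of $\Sigma\setminus\Theta$, and each such component contains an outer region. So the label is zero and the disk lies over $\Theta$. By the open mapping theorem, each of its components lies over a lift of $B$ or over a point. The claim follows because the disk is connected.

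ii. In the same way, each $\Sigma$-component is constant, or lies in $D$, or lies in the lift of $B$ outside $D$. Their union is connected and contains some $q_i$, so it lies in $D$. If the label is zero, each non-constant component lies in a lift of $B$. These lifts do not contain $q_i$, so there is no such component.

iii. The boundary of a quilted strip on $\gamma$ is a path from $q_i$ to $q_{i'}$. The algebraic number of times it runs through $\gamma_s$ is the difference of the multiplicities on the two sides, up to a universal sign. This gives \eqref{eq:chain}. The condition is additive under composition, and disks on $\gamma$ or $W$ contribute cycles. So it holds for all operations by (P1).

iv. A disk on $\gamma$ whose outer labels vanish covers $D$ with constant multiplicity. In multiplicity one there is exactly one disk. It is regular and its boundary covers $\gamma$ once. Now apply (P4).
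\end{proof}

\subsection{From a bounding cochain to a cone decomposition}\label{sb:cone}

Let $\mathcal E$ be a local system on $W$, and let $\bL_i=(L_i,\mathcal E|_{L_i},c_i)$ be branes of potential $w$. Let $A$ be $\Omega(W;\End\mathcal E)\hot\La_0$ with the operations of \emph{label zero}. Put
$$P=\bigoplus_iC_i(\bL_i)=\Omega(S;\End\mathcal E)\hot\La_0 .$$
By \eqref{eq:chain}, operations of label zero preserve each $C_i$, so $A$ acts on $P$. A \emph{filling} of the branes is a pair $(b,e)$, where $b\in A$ is odd and $e\in P$ is even, such that $b\equiv0$ and $e\equiv1$ modulo $\La_+$, and
\begin{equation}\label{eq:filling}
\mm_0^b=w\cdot1,\qquad\nn(e)=0 .
\end{equation}
In \eqref{eq:filling} only operations of label zero are used, with $b$ and the $c_i$ inserted.

\begin{prop}\label{p:cone}
Branes that have a filling admit a cone decomposition.
\end{prop}

\begin{proof}
Set the outer variables to $0$, set $x_0,\dots,x_{k-1}$ to $1$, and write $z=x_k$. By Lemma~\ref{l:labels}.i the algebra of $W$ becomes $A$. Insert $b$, so that its curvature becomes $w\cdot1$.

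At $z=0$ the curvature of $\gamma$ vanishes, so $C\otimes\La$ is an $A_\infty$-module $\mathcal M$ over $\fuk_w$. Since now $\nu_{R_k}=0$ and all labels are non-negative, \eqref{eq:chain} allows an operation from $C_i$ to $C_{i'}$ only if $i'\ge i$. Its monomial is then $x_i\cdots x_{i'-1}$. Hence the sums $F_i=\bigoplus_{i'\ge i}C_{i'}\otimes\La$ are submodules, and $F_i/F_{i+1}$ is $C_i\otimes\La$ with the operations of label zero.

The component $e_i$ of $e$ is a cycle in $C_i(\bL_i)$. It defines the Yoneda morphism
$$\mathcal Y(\bL_i)\to F_i/F_{i+1},\qquad(y,y_1,\dots,y_r)\mapsto\pm\nn(e_i;y,y_1,\dots,y_r).$$
By (P3) its linear term is the identity, up to sign and modulo $\La_+$. So it is an isomorphism.

It remains to show that $\mathcal M$ is acyclic. Let $\bN$ be a brane of potential $w$, and expand the operator $\nn$ on $C(\bN)$ as $\partial+zh+O(z^2)$. Here $\partial$ is the differential of $\mathcal M(\bN)$. By Lemma~\ref{l:labels}.iv and unitality, the coefficient of $z$ in \eqref{eq:square} is
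$$\partial h+h\partial=\pm T^{\mathfrak a}\,\mathrm{id}.$$
Since $T^{\mathfrak a}$ is invertible in $\La$, the complex $\mathcal M(\bN)$ is contractible.
\end{proof}

\subsection{Existence of fillings and the proof of Theorem~\ref{t:rel}}

\begin{prop}\label{p:fill}
Assume that $H^j(W,S;\End\mathcal E)=0$ for all $j\in I(\Gamma)$, and that the branes $\bL_i$ are $\Gamma$-homogeneous. Then they have a filling in which $b$ is $\Gamma$-homogeneous.
\end{prop}

\begin{proof}
Say that an element of $A$ or $P$ has \emph{type} $m$ if it is a sum of terms $T^\lambda\alpha$ with $(\lambda,m-\deg\alpha)\in\Gamma$. By Lemma~\ref{l:labels}, the configurations that contribute to \eqref{eq:filling} are disks on a copy of $V$ or on an end. Their areas and Maslov indices therefore lie in $\Gamma$. By (P2), the element $w\cdot1=\mm_0^{c_0}$ has type $2$. Also by (P2), if $b$ has type $1$ and $e$ has type $0$, then $\mm_0^b-w\cdot1$ has type $2$ and $\nn(e)$ has type $1$.

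Choose a discrete monoid containing the exponents of all operations and of the $c_i$. Starting from $(b,e)=(0,1)$, we argue by induction over its positive elements $\lambda$. Suppose that $b$ and $e$ have types $1$ and $0$, and that
$$\mm_0^b-w\cdot1=T^\lambda o+\cdots,\qquad\nn(e)=T^\lambda o'+\cdots,$$
where the dots denote higher powers of $T$. Let a bar denote reduction modulo $\La_+$, and define
$$\mathfrak d(x,y)=\bigl(\overline\mm_1(x),\ \overline\nn(y)+\overline\nn(x;1)\bigr)$$
on $\Omega^*(W;\End\mathcal E)\oplus\Omega^{*-1}(S;\End\mathcal E)$. By (P3) this is, up to signs, the cone of the restriction map. It computes $H^*(W,S;\End\mathcal E)$.

We have $\mm_1^b(\mm_0^b-w\cdot1)=0$ by the $A_\infty$-relations and unitality. Take the coefficient of $T^\lambda$ in this identity and in the label zero part of \eqref{eq:square} for $x=e$. The result is $\mathfrak d(o,o')=0$.

The component of $(o,o')$ of degree $j$ vanishes unless $(\lambda,2-j)\in\Gamma$. In that case $j\in I(\Gamma)$, so the component is a boundary by assumption. Thus $(o,o')=-\mathfrak d(x,y)$, where $T^\lambda x$ has type $1$ and $T^\lambda y$ has type $0$. Replace $(b,e)$ by $(b+T^\lambda x,\ e+T^\lambda y)$. This adds $\mathfrak d(x,y)$ to $(o,o')$ and does not affect lower powers of $T$. The process converges $T$-adically to a filling.
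\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rel}]
Let $\mathcal E$ be the pull-back of $E$ by the folding map. By excision, $H^j(W,S;\End\mathcal E)$ is the sum of two copies of $H^j(V,\partial V;\End E)$. By Lemma~\ref{l:shapiro} it vanishes for $j\in I(\Gamma)$. Apply Propositions~\ref{p:fill} and~\ref{p:cone}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:abs}}

Let $\mathcal E$ be as in the last proof. Let $V'\subset W$ be the half of $W$ that is bounded by the fibres over the branch points and contains $W\cap(D\times M)$. It is a copy of $V$. We first check that the other half can be discarded.

Since the ends bound no disks, Lemma~\ref{l:labels}.i shows that every non-constant disk of label zero lies over one of the two lifts of $B$. By Lemma~\ref{l:labels}.ii, the strips used in \S\ref{sb:cone} lie over $D$. Choose small perturbations as in (P1). Then:
\begin{itemize}
\item The restriction to $V'$ of an operation of $A$ depends only on the restrictions of its inputs to $V'$. Its terms of positive energy vanish near $\partial V'$.
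\item The operations $\nn$ with vanishing outer labels depend only on the restrictions to $V'$ of their inputs from $A$.
\end{itemize}
Indeed, these properties hold for each pull-push operator and are preserved by composition. So Proposition~\ref{p:cone} holds with $A$ replaced by its quotient $A'=\Omega(V';\End\mathcal E)\hot\La_0$.

We solve $\mm_0^b=0$ in $A'$, with $b$ of type $1$, by the same induction as before. The leading error $o$ is a closed form whose components have degrees in $I(\Gamma)$. Those of positive degree are exact, by the assumption and Lemma~\ref{l:shapiro}. Near $\partial V'$ we have $\mm_0^b=\pm db\pm b\wedge b$, which has no component of degree zero. So the degree zero component of $o$ is a flat section that vanishes somewhere, hence everywhere. Thus $o$ is exact and the induction proceeds.

Now take $e=1$ and solve $\nn(1)=0$ for $c=(c_i)$, following \cite[\S6]{Fu2}. By (P3), adding $T^\lambda y$ to $c$ changes $\nn(1)$ by $\pm T^\lambda y$ plus higher terms. So a solution exists by induction on $\lambda$. The label zero part of \eqref{eq:square} then gives $\nn(1;\mm_0^c)=0$. The map $y\mapsto\nn(1;y)$ is injective by (P3), so $\mm_0^c=0$. Hence the $c_i$ define branes of potential $0$ and $(b,1)$ is a filling. \qed

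\subsection{Proof of Corollary~\ref{c:finite}}

i. Apply Theorem~\ref{t:rel} to $\bL_i=\bL'_i\otimes E_0$, where $E_0$ is a fibre of $E$. Restrict all modules to the branes of finite rank, and put $U=E_0^*\hot\La$.

The natural map $\mathcal Y(\bL'_i)\otimes_\La U\to\mathcal Y(\bL_i)$ is a quasi-isomorphism. To see this, note that the perturbation lemma gives a gapped homotopy equivalence between $CF(\bL'_i,\bN)$ and a finite dimensional complex. It acts on both the ordinary and the completed tensor product, and these two products agree for a finite dimensional complex.

Thus each $\mathcal Y(\bL_i)$ is a non-zero direct sum of copies of $\mathcal Y(\bL'_i)$, which is a compact object of the derived category of modules. Since $F_0$ is acyclic, $\mathcal Y(\bL'_0)$ is a summand of $F_1$, up to shift. It now suffices to show that a map from a compact object $X$ to $F_i$ factors through an iterated cone of finite sums of $\mathcal Y(\bL'_i),\dots,\mathcal Y(\bL'_k)$.

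This is a standard descending induction on $i$, as in \cite[\S2.2]{BvdB}. The map $X\to F_i/F_{i+1}$ factors through a finite sum $X''$. The fibre $X'$ of $X\to X''$ is compact and maps compatibly to $F_{i+1}$. By induction that map factors through an iterated cone $F'$ of finite sums. Then $X\to F_i$ factors through the homotopy push-out of $X\leftarrow X'\to F'$, which is an extension of $X''$ by $F'$.

ii. Both theorems give a cone decomposition; in Theorem~\ref{t:rel} take $c_i=0$. If $L_0$ were disjoint from the other ends, then $CF(\bL_0,\bL_0)$ would be acyclic. But its differential is $\pm d\pm[c_0,-]$, which raises the degree of forms, so the unit is not a boundary. Any end can be taken as $L_0$. \qed

\section{The curvature of the double and the proof of Theorem~\ref{t:elem}}\label{s:elem}

Now $k=1$, so $\Sigma$ is a sphere and $\Theta$ is homotopy equivalent to a circle. There are four regions $R_0,R_1,O_0,O_1$, with variables $x_0,x_1,y_0,y_1$. We will show that the disks on $W$ which cover one component of $\Sigma\setminus\Theta$ produce a non-trivial central element in the group algebra of $\Pi=\pi_1(W)$.

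\subsection{The curvature does not vanish}

Let $\mathcal E$ be the local system of the universal covering $\widetilde W$, and put $\bL_i=(L_i,\mathcal E|_{L_i},0)$. Because of the folding map, the fundamental group of each half of $W$ injects into $\Pi$. So the preimage of $S$ cuts $\widetilde W$ into copies of $\tV$. By excision and Lemma~\ref{l:shapiro}, Proposition~\ref{p:fill} applies. We use $\Gamma=\R\times\{0\}$ in case b.\ and $\Gamma=\R\times2\Z$ in case c.

The projection $W\to\Theta$ gives a homomorphism $\deg:\Pi\to\Z$. It grades each fibre of $\mathcal E$, up to an overall shift. An endomorphism has \emph{weight} $m$ if it raises this grading by $m$. The endomorphisms of weight $m$ form a direct summand of the local system $\End\mathcal E$. Operations of label zero add the weights of their inputs, because the boundaries of the corresponding curves have degree zero. So the induction in Proposition~\ref{p:fill} can be carried out in weight zero. Fix such a filling $(b,e)$, and let $\delta=\mm_1^b$ be the differential of $A$.

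We now restore all four variables. A disk on $W$ has monomial $(x_0y_0)^r(x_1y_1)^{r'}$, and its boundary has degree $\pm(r-r')$. A disk on $\gamma$ has monomial $(x_0x_1)^r(y_0y_1)^{r'}$. The proof of Lemma~\ref{l:labels}.iv applies to both sides of $\gamma$. So, modulo monomials of degree at least four,
$$\mm_0^b=x_0y_0\,\Phi+x_1y_1\,\Phi',\qquad
\mm_0^\gamma=\bigl(\pm T^{\mathfrak a}x_0x_1\pm T^{\mathfrak a'}y_0y_1\bigr)\cdot1 .$$
Here $\mathfrak a'$ is the area of $\Sigma\setminus D$, and $\Phi\in A$ is even and of weight $\pm1$. Take the coefficient of $x_0y_0$ in the $A_\infty$-relations with no input and with one input. We get $\delta\Phi=0$ and
\begin{equation}\label{eq:central}
\mm_2^b(\Phi,x)-\mm_2^b(x,\Phi)\in\delta A\quad\text{for every even $\delta$-cycle }x .
\end{equation}

\begin{lem}\label{l:invertible}
Let $H_i$ be the homology of $C_i(\bL_0)\otimes\La$ for the differential of label zero. Then $H_0\neq0$, and the label zero operation $\nn(\Phi;-)$ induces an automorphism of $H_0$.
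\end{lem}

\begin{proof}
By the proof of Proposition~\ref{p:cone}, $H_0\cong HF(\bL_0,\bL_0)$. This is non-zero because $L_0$ bounds no disks.

Let $a_0,a_1,a'_0,a'_1$ be the coefficients of $x_0,x_1,y_0,y_1$ in the operator $\nn$ on $C(\bL_0)$. By the linear terms of \eqref{eq:square}, they induce maps on $H_0\oplus H_1$. By \eqref{eq:chain}, $a_0$ and $a'_1$ only map $H_0$ to $H_1$, while $a_1$ and $a'_0$ only map $H_1$ to $H_0$. The coefficients of $x_0x_1$, $y_0y_1$ and $x_0y_0$ in \eqref{eq:square} give, on homology,
$$a_0a_1+a_1a_0=\pm T^{\mathfrak a},\qquad
a'_0a'_1+a'_1a'_0=\pm T^{\mathfrak a'},\qquad
a_0a'_0+a'_0a_0=\pm\nn(\Phi;-).$$
By the first two identities, $a_0:H_0\to H_1$ and $a'_0:H_1\to H_0$ are isomorphisms. By the third, $\Phi$ acts on $H_0$ as $\pm a'_0a_0$.
\end{proof}

\subsection{A central element}

\begin{lem}\label{l:fc}
Some $g\in\Pi$ with $\deg g\ne0$ has a finite conjugacy class.
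\end{lem}

\begin{proof}
The \emph{leading coefficient} of a non-zero element of $A$ is the coefficient of its lowest power of $T$. We claim:
\begin{itemize}
\item[(1)] Every non-zero flat section of $\End\mathcal E$ is the leading coefficient of an even cycle.
\item[(2)] No non-zero flat section is the leading coefficient of an even boundary.
\item[(3)] Keeping \eqref{eq:central}, we may replace $\Phi$ by a cycle whose leading coefficient is a non-zero flat section $\varphi$ of weight $\pm1$.
\end{itemize}

In case b., the element $b$ is a $1$-form. So $A$ and $C_0(\bL_0)$, with the operations of label zero, are $\Z$-graded by the degree of forms. Claim (2) is then clear. The successive obstructions to (1) lie in $H^1(W;\End\mathcal E)$, which vanishes by Lemma~\ref{l:shapiro}. The part of $\Phi$ of positive degree acts nilpotently on $H_0$. So by Lemma~\ref{l:invertible} the part of degree zero is non-zero, and we use it for (3).

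In case c., the manifold $W$ is aspherical. So $H^j(W;\End\mathcal E)=0$ for all $j>0$, which gives (1). If the leading coefficient of an element is exact, we can raise its valuation by subtracting a boundary. This procedure either stops or converges $T$-adically, and in the second case the element is a boundary.

Apply the procedure to an odd element $y$ with $\delta y\ne0$. It stops at an element whose leading coefficient is not exact, hence not closed. The leading coefficient of $\delta y$ is therefore exact, which proves (2). Next apply it to $\Phi$, within its weight. By Lemma~\ref{l:invertible}, $\Phi$ is not a boundary, so we reach a closed leading coefficient that is not exact. Removing its exact part gives (3).

By \eqref{eq:central} and the three claims, $\varphi$ commutes with every flat section of $\End\mathcal E$. These sections form the algebra $\R[\Pi]$, acting by deck transformations. So $\varphi$ is a non-zero central element of $\R[\Pi]$. Its support is a finite, conjugation invariant set of elements of degree $\pm1$.
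\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:elem}]
Let $\mathcal T$ be the tree dual to the decomposition of $\widetilde W$ into copies of $\tV$. Each vertex has valence $i_0+i_1\ge2$, where $i_s$ is the index of the image of $\pi_1(L_s)$ in $\pi_1(V)$.

Vertex stabilizers lie in the kernel of $\deg$. So the element $g$ of Lemma~\ref{l:fc} fixes no point and has an axis. The centralizer of $g$ preserves this axis. It has finite index in $\Pi$, hence finitely many orbits of vertices. Thus $\mathcal T$ lies within bounded distance of the axis. Since $\mathcal T$ has no leaves, it equals the axis, and $i_0=i_1=1$.

It follows that $\pi_1(V,L_0)$ is trivial. By the exact sequence of the triple, $\pi_2(M,L_0)\to\pi_2(\C\times M,V)$ is surjective. This gives the last assertion.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Proof of Theorem~\ref{t:ex}}

We multiply the trace of a surgery by $S^1\times S^4$. A blow-up of the ambient manifold then creates disks of Maslov index zero away from the ends.

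\subsubsection{A cobordism of dimension two}
Take straight circles $K_1,K_2$ in the classes $(1,0)$ and $(1,3)$ on the torus. They meet in three points of the same sign and cut the torus into three parallelograms. Join the interiors of two of these by a tube, to obtain a surface $M_0$ of genus two with an area form $\omega_0$.

Surgery at the three points gives a connected curve $K_0$, homologous to $K_1+K_2$. Let $V_0\subset\C\times M_0$ be the trace of this surgery \cite[\S6.1]{BC1}. It is orientable because the signs agree, and it has the homotopy type of $K_1\cup K_2$. Let $\ell\subset V_0$ be a loop corresponding to the boundary of one of the two joined parallelograms.

Some class in $H^1(M_0;\Z)$ takes the value $1$ on $\ell$. The curves $K_1,K_2$ span a subgroup of index $3$ in the homology of the torus. So three times this class, corrected by a class from the torus, vanishes on $K_1$ and $K_2$. We obtain a map $g:M_0\to\R/\Z$ of degree $0$ on each $K_i$ and of degree $3$ on $\ell$.

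\subsubsection{A cobordism of dimension three}
Let $Y=M_0\times\R^2/\Z^2$, with coordinates $(x,s,t)$ and form $\omega_Y=\omega_0+\eta\,ds\wedge dt$. Pull back a product complex structure by $(x,s,t)\mapsto(x,s,t-g(x))$. For small $\eta>0$ the result is tamed by $\omega_Y$. The surface $Z=\{s=0,\ t=g(x)\}$ is a complex curve.

Let $\beta$ be the circle $\{t=0\}$. The cobordism $V_0\times\beta$ contains the torus $\tau=\ell\times\beta$. For generic choices, $\tau$ meets $\C\times Z$ transversely in an odd number of points.

We now move the ends off $Z$. Choose $f_i:M_0\to\R$ with $f_i\equiv g+\frac12$ modulo $\Z$ on $K_i$. Choose a periodic function $\sigma$ with $\sigma(0)=0$ and $\sigma'(0)=1$. The flow of the Hamiltonian $\pm\eta f_i(x)\sigma(s)$ preserves $s$. On $\{s=0\}$ its time one map is, for the right sign, $(x,t)\mapsto(x,t+f_i(x))$. So it displaces $K_i\times\beta$ from $Z$.

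Attach the suspensions of these isotopies to $V_0\times\beta$. The result is a cobordism $V_1\cong V_0\times S^1$ which contains $\tau$ and whose ends avoid $Z$. These ends are $\pi_1$-injective tori in the aspherical manifold $Y$, so they are weakly exact. Let $\hbar>0$ be a lower bound for the areas of non-constant holomorphic disks on $V_1$.

\subsubsection{The blow-up}
Let $Q\subset\C P^5$ be the smooth quadric whose real part is $S^4$. This sphere is monotone with minimal Maslov number $8$. Scale the form on $Q$ so that lines have area $\kappa<\hbar/2$. The stable disks on $S^4$ of area $\kappa$ are halves of real conics, and lines attached to constant disks.

Fix a generic point $\xi\in Q$. Let $M$ be the complex blow-up of $Y\times Q$ along $Z\times\{\xi\}$, which has complex codimension $5$. Choose a closed form $\theta$ such that $\omega_\epsilon=\omega_Y+\omega_Q+\epsilon\theta$ is taming for $0<\epsilon\le\epsilon_0$. We take $\theta$ to vanish near $Y\times S^4$ and to have area $1$ on exceptional lines. Give $M$ the form $\omega_\epsilon$ with $\epsilon<\epsilon_0/2$, and put $V=V_1\times S^4$. It is spin.

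The homology of $(\widetilde V_0,\partial\widetilde V_0)$ is concentrated in degree $1$. So that of $(\tV,\partial\tV)$ is concentrated in degrees $1$ and $5$, which proves i. A stable disk on an end projects to a point of $Y\setminus Z$. If it is not constant, it has Maslov index at least $8$. Hence $\mm_0=0$ on the ends by (P2), which proves ii.

We turn to iii. The form $\omega_\epsilon$ is a convex combination of $\omega_Y+\omega_Q$ and $\omega_{\epsilon_0}$, with more than half of the weight on the first. So a stable disk on $V$ of area less than $\kappa$ projects to a disk in $\C\times Y\times Q$ of area less than $2\kappa$. If it is not constant, this projection is constant in $\C\times Y$ and has area $\kappa$ in $Q$.

It follows that the disks of least area are the proper transforms of the disks $\{v\}\times u$, where $v\in V_1\cap(\C\times Z)$ and $u$ is a disk of area $\kappa$ through $\xi$. They have area $\lambda=\kappa-\epsilon$ and Maslov index $8-2\cdot4=0$. Their boundaries are contractible in $V$. So, for any local system,
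$$\mm_0=T^\lambda\,o\otimes\mathrm{id}+\cdots,$$
where $o$ is a closed scalar $2$-form.

Let $\zeta\in S^4$ be generic. The plane through $\xi$, $\bar\xi$ and $\zeta$ cuts $Q$ in a smooth real conic, and exactly one half of this conic contains $\xi$. The restriction of $TQ$ to the conic is $\mathcal O(2)^{4}$. Imposing the three point conditions leaves $\mathcal O(-1)^4$, so this disk is cut out transversely. Passing to the proper transform amounts to imposing incidence with the centre of the blow-up, and $\tau$ is transverse to $\C\times Z$. So there is exactly one regular disk of area $\lambda$ meeting $\tau\times\{\zeta\}$ for each point of $\tau\cap(\C\times Z)$, and there are no others. By (P4), $\int_{\tau\times\{\zeta\}}o$ is odd. In particular $o$ is not exact.

Suppose that $b$ is a weak bounding cochain for a local system of finite rank $r>0$. Let $\sum T^\alpha b_\alpha$ be its part of degree one. The $2$-form part of the coefficient of $T^\lambda$ in the Maurer--Cartan equation is
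$$o\otimes\mathrm{id}\pm db_\lambda\pm\sum_{\alpha+\alpha'=\lambda}b_\alpha\wedge b_{\alpha'}=0 .$$
The last sum has trace zero. So $r\,o$ is exact, a contradiction. \qed

\subsection{A reducible cobordism with disjoint ends}\label{sb:reducible}

We finish by showing that irreducibility cannot be dropped when $n=2$. Let $K_a\subset\R^2/\Z^2$ be the horizontal circle at height $a$, and let $\epsilon>0$ be small. Deform $K_0$ through graphs of functions of mean zero until it crosses $K_{3\epsilon}$ in two points. Resolve one crossing compatibly with the orientations, using a symmetric handle. The result is the immersed graph of a function on $\R/2\Z$ with integral $3\epsilon$.

The same construction applied to $K_\epsilon$ and $K_{2\epsilon}$ gives another such graph. Linear interpolation between the two is an exact regular homotopy. Its suspension and the traces of the two surgeries form an orientable immersed cobordism whose ends are the four circles.

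Multiply by a circle in a second torus, and perturb so that all self-intersections are transverse double points. In odd dimensions each double point can be resolved compatibly with the orientation \cite{Po}. We obtain an embedded orientable, hence spin, cobordism of dimension three. Its ends are four pairwise disjoint linear tori in $T^4$. By the proof of Corollary~\ref{c:finite}.ii, no non-zero branes on these tori admit a cone decomposition. By the same corollary, every orientable cobordism with these ends is reducible.

\end{document}
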